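\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Gr}{\mathrm{Gr}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
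\newtheorem*{main}{Main Theorem}
\newtheorem*{maincor}{Main Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[Hyperbolicity of Quot schemes on curves]{Hyperbolicity of Quot schemes of general vector bundles on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the subvarieties of Quot schemes of a very general vector bundle on an arbitrary curve of genus $g\ge 2$. Consider subsheaves of rank $r$, at most half the rank of the bundle, with a very general fixed determinant. If the full Quot scheme has dimension at most $r(g-1)$, we prove that every subvariety not contained in the boundary is of general type. This is the correct threshold: with at most one exception, every Quot scheme of larger dimension contains a line not contained in the boundary. There is a similar result without fixing the determinant. It implies that varieties of maximal subbundles of given ranks are algebraically hyperbolic once the genus is large enough. The method also shows that the Mukai--Sakai bound fails over the function field of the moduli space.
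\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $C$ be a smooth projective complex curve of genus $g\ge 2$. Fix positive integers $r\le s$, put $n=r+s$, and let $V$ be a vector bundle on $C$ of rank $n$ and degree $d$. Following \cite{Gol17}, we write $Q_{e,V}$ for the Quot scheme of subsheaves $E\subset V$ of rank $r$ and degree $-e$, and $U_{e,V}\subset Q_{e,V}$ for the open set of subbundles. The complement of $U_{e,V}$ is the \emph{boundary}. The expected dimension is
\[
	\delta=\chi(E,V/E)=rd+ne-rs(g-1).
\]
Dualizing $V$ exchanges $r$ and $s$, so the assumption $r\le s$ costs nothing in questions about $U_{e,V}$.

The determinant is a morphism $\det\colon Q_{e,V}\to\Pic^{-e}(C)$, and we denote its fiber over $\Lambda$ by $Q^\Lambda_{e,V}$. For general $V$ and $\Lambda$, the scheme $Q_{e,V}$ is smooth of dimension $\delta$ when $\delta\ge0$, and $Q^\Lambda_{e,V}$ is smooth of dimension $\delta-g$ when $\delta \ge g$ (see \S\ref{s:background}). We measure degrees with the Pl\"ucker class
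\[
	H=c_1(\cE_y^*),
\]
where $\cE_y$ is the restriction of the universal subsheaf to a point $y\in C$. In the notation of quantum Schubert calculus, $H=\bar\sigma_1$. A \emph{line} is a rational curve of $H$-degree one. Subvarieties are always closed, irreducible and of positive dimension.

\subsection{First motivation}\label{ss:motivation1}

Subbundles of a general bundle exist exactly when $\delta\ge 0$ (\cite{Hir88}, \cite{RT99}), and those of maximal degree form the Quot scheme with $0\le\delta<n$. When $\delta=0$ they were counted by Holla \cite{Hol04}, and Marian and Oprea used such a count to prove strange duality \cite{MO07}. Goller \cite{Gol17} showed that the intersection numbers of Schubert classes on Quot schemes of general bundles form a weighted TQFT, and that no virtual classes are needed to define it.

Those numbers cannot distinguish a general bundle from a special one, since they agree with virtual intersection numbers. But the Quot schemes of a general bundle are honest smooth projective varieties, and one can ask what they look like. The most basic question is which curves and other subvarieties they contain. For very negative subbundles there are many rational curves, because a fixed bundle $E$ has many maps to $V$. We will locate the point where this stops.

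\subsection{Second motivation}\label{ss:motivation2}

For very general hypersurfaces in projective space, the corresponding question was answered by Clemens \cite{Cle86}, Ein \cite{Ein88} and Voisin \cite{Voi96}. Once the degree is a little too large for the hypersurface to contain a line, all of its subvarieties are of general type. This is one of the main sources of evidence for Lang's conjectures \cite{Lan86}, which predict in particular that the subvarieties of a variety of general type that are not themselves of general type lie in a proper closed subset.

The method of these papers is variational. A subvariety of a very general member of a family must deform with the family, so its normal sheaf is a quotient of the tangent bundle of the total space. That bundle is generated by sections after a small twist. See \cite{CR19} for a refinement, and \cite{DR25} for subvarieties of homogeneous varieties cut out by general sections.

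A Quot scheme of a general bundle can be embedded as an intersection of Schubert varieties in a Quot scheme of a trivial bundle \cite{Gol17}. However, that ambient space is not homogeneous, so the known results do not apply to it. We are not aware of earlier hyperbolicity results for these Quot schemes.

\subsection{Synthesis: a threshold for hyperbolicity}\label{ss:synthesis}

We apply the variational method to the family of all vector bundles on $C$. The role of the vector fields on the space of equations is played by infinitesimal elementary modifications. No assumption is made on the curve.

\begin{main}
Let $V$ be a very general stable bundle and let $\Lambda\in\Pic^{-e}(C)$ be very general.
\begin{enumerate}[(a)]
\item Suppose $\delta\le r(g-1)$. Then every subvariety of $Q^\Lambda_{e,V}$ that meets $U_{e,V}$ is of general type. More precisely, if it has dimension $k$ and $Z$ is a desingularization, then
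\[
	K_Z-\Big(k+1+(r+1)\big(g-1-\tfrac{\delta}{r}\big)\Big)H
\]
is pseudoeffective.
\item Suppose $\delta\ge r(g-1)+n$. Then $Q^\Lambda_{e,V}$ contains a line that meets $U_{e,V}$.
\item Suppose $(r+1)\delta<r^2(g-1)+r$. Then every subvariety of the whole Quot scheme $Q_{e,V}$ that meets $U_{e,V}$ is of general type. More precisely, with $k$ and $Z$ as in \textup{(a)}, the class
\[
	K_Z-\Big(k+r(g-1)-\delta-\tfrac{\delta}{r}\Big)H
\]
is pseudoeffective.
\end{enumerate}
\end{main}

Increasing $e$ by one increases $\delta$ by $n$. Hence (a) and (b) together decide every degree $e$ except at most one. For $r=1$ or $r=s$, the bound in (c) is also the right one, up to an error that does not depend on the genus (Proposition \ref{p:sharp}).

Recall that a projective variety is \emph{algebraically hyperbolic} \cite{Dem97} if $2g(\Gamma)-2\ge\epsilon\deg\Gamma$ for some $\epsilon>0$ and all curves $\Gamma$ in it, where $g(\Gamma)$ is the geometric genus.

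\begin{maincor}
Let $V$ and $\Lambda$ be very general.
\begin{enumerate}[(a)]
\item If $r\ge2$ and $g<\delta\le r(g-1)$, then the union of the subvarieties of $Q^\Lambda_{e,V}$ that are not of general type is exactly the boundary. In particular, it is a proper closed subset, as Lang's conjecture predicts.
\item Let $Q=Q_{e,V}$ be the variety of maximal subbundles of rank $r$, so that $0\le\delta<n$. If $(r+1)\delta<r^2(g-1)+r$, then $Q$ is algebraically hyperbolic and all its subvarieties are of general type. This applies in every degree $d$ when $g\ge 1+2n/r$.
\item If moreover $2\delta<g$, then $Q$ is Kobayashi hyperbolic and has only finitely many points over any finitely generated field of definition.
\end{enumerate}
\end{maincor}

The same estimates apply to rational sections of the family of Quot schemes. Over an algebraically closed field, every bundle has a subbundle of rank $r$ with $\delta\le rs$, by the theorem of Mukai and Sakai \cite{MS85}. We show in Theorem \ref{t:generic} that the generic stable bundle of coprime rank and degree has no subbundle with $(r+1)\delta\le r^2(g-1)$ defined over the function field of the moduli space.

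We do not prove Kobayashi hyperbolicity in the whole range of Main Corollary (b), although it is what one expects. Part (c) of the corollary relies on the Jacobian and covers a smaller range. We also leave open the one exceptional degree mentioned above, and the exact constant in Main Theorem (c) when $1<r<s$.

\begin{proof}[Sketch of proof of Main Theorem (a) and (c)]
A first-order deformation of $V$ can be made by regluing at a point $y$ with an endomorphism of the fiber $V_y$. The subbundle $E$ deforms along with $V$ if the endomorphism preserves $E_y$. Using many points $y$, we obtain every deformation of the pair $E\subset V$ in this way. The endomorphisms preserving $E_y$ are spanned by expressions that are linear in the Pl\"ucker coordinates of $E_y$. It follows that a normal sheaf $N$ of rank $m$ satisfies $c_1(N)\ge -mH$.

On the other hand, Grothendieck--Riemann--Roch gives
\[
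	K_{Q_{e,V}}=(s-r)\Theta+2\theta+\Big(r(g-1)-\tfrac{\delta}{r}\Big)H .
\]
Here $\theta$ is a nef class from the Jacobian, and a multiple of $\Theta$ is a generalized theta divisor. When $\delta\le r(g-1)$, every subsheaf in the Quot scheme is semistable, so these divisors can be moved off any subvariety. Adjunction then finishes the proof.
\end{proof}

\subsection*{Plan of paper}
\S\ref{s:background} collects the facts about Quot schemes of general bundles that we use. \S\ref{s:families} proves the two estimates for families of subsheaves. \S\ref{s:subvarieties} deduces Main Theorem (a) and (c) and the Main Corollary. \S\ref{s:rational} constructs rational curves and proves Main Theorem (b). \S\ref{s:generic} treats the generic bundle.

\section{Background on Quot schemes}\label{s:background}

The inequality $r\le s$ is not used in this section.

\subsection{Very stable bundles}

A bundle $V$ is \emph{very stable} if it has no nonzero nilpotent Higgs field $V\to V\otimes K_C$. We use three known results.
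\begin{enumerate}
\item Very stable bundles are stable, and the general stable bundle is very stable (Laumon \cite{Lau88}).
\item If $E$ and $F$ are general bundles with $\chi(E,F)\ge0$, then $\Ext^1(E,F)=0$ (Hirschowitz \cite{Hir88}; see also \cite{RT99}).
\item If $E$ is semistable, then $H^0(P\otimes E)=H^1(P\otimes E)=0$ for some nonzero bundle $P$ (Faltings \cite{Fal93}).
\end{enumerate}

\begin{lem}\label{l:smooth}
Let $V$ be very stable.
\begin{enumerate}[(a)]
\item Every subsheaf $E\subset V$ has $\Ext^1(E,V/E)=0$, hence $\chi(E,V/E)\ge0$. Thus $Q_{e,V}$ is empty or smooth of pure dimension $\delta$.
\item The boundary has dimension at most $\delta-s$, and it is empty if $\delta<n$.
\item If $r\ge2$, every point of the boundary lies on a rational curve in the boundary on which the determinant is constant.
\end{enumerate}
\end{lem}

\begin{proof}
(a): By Serre duality, the dual of $\Ext^1(E,V/E)$ is $\Hom(V/E,E\otimes K_C)$. A nonzero element of this space gives a nonzero Higgs field $V\to V/E\to E\otimes K_C\to V\otimes K_C$ of square zero.

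(b) and (c): A subsheaf $E$ in the boundary is the kernel of a surjection $E'\to\CC_x$, for some $x\in C$ and $E'\in Q_{e-1,V}$. The scheme $Q_{e-1,V}$ has dimension $\delta-n$, and is empty if this is negative. For fixed $E'$ and $x$, the kernels form a $\PP^{r-1}$, and they all have determinant $(\det E')(-x)$.
\end{proof}

The number $r(g-1)$ first appears in the next lemma.

\begin{lem}\label{l:semistable}
If $V$ is very stable and $\delta\le r(g-1)$, then every $E\in Q_{e,V}$ is semistable.
\end{lem}

\begin{proof}
A subsheaf $E'\subset V$ of rank $r'>0$ satisfies
\[
	\chi(E',V/E')=r'\Big(n\big(\mu(V)-\mu(E')\big)-(n-r')(g-1)\Big).
\]
If $r'<r$, Lemma \ref{l:smooth}(a) gives $n(\mu(V)-\mu(E'))\ge(s+1)(g-1)$. For $E$ itself the formula gives
\[
	n\big(\mu(V)-\mu(E)\big)=s(g-1)+\delta/r\le(s+1)(g-1).
\]
Hence $\mu(E')\le\mu(E)$.
\end{proof}

\begin{lem}\label{l:big}
The class $H$ is big on every subvariety of $Q_{e,V}$ that meets $U_{e,V}$. If $Q_{e,V}=U_{e,V}$, then $H$ is ample.
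\end{lem}

\begin{proof}
Choose an infinite sequence of distinct points $y_i\in C$. Two subbundles with the same fiber at every $y_i$ are equal. By Noetherianity, the evaluation map
\[
	U_{e,V}\to\prod_{i=1}^m\Gr(r,V_{y_i})
\]
is therefore injective for large $m$. Its Pl\"ucker coordinates are sections of the line bundle $\bigotimes_i\det\cE_{y_i}^*$ on $Q_{e,V}$, whose class is $mH$.
\end{proof}

\subsection{The determinant map}

Let $\cS$ be the stack of exact sequences of vector bundles
\[
	0\to E\to V\to F\to0
\]
with the given ranks and degrees and with $\Ext^1(E,F)=0$. The map from $\cS$ to the irreducible stack $\Bun_{n,d}$ is representable and smooth of relative dimension $\delta$. So any nonempty open substack of $\cS$ dominates $\Bun_{n,d}$.

Let $\varepsilon\in\Ext^1(F,E)$ be the class of the sequence. Up to sign, the differential of $\det$ at $E$ is
\begin{equation}\label{eq:ddet}
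	\Hom(E,F)\to H^1(\OO_C),\qquad \xi\mapsto\tr(\varepsilon\circ\xi).
\end{equation}

\begin{lem}\label{l:det}
Let $V$ be general.
\begin{enumerate}[(a)]
\item If $\delta\ge0$, there is an $E\in U_{e,V}$ such that $V/E$ is very stable.
\item If $\delta\ge g$, then $\det\colon Q_{e,V}\to\Pic^{-e}(C)$ is surjective.
\item If $2\delta\le g$, then $\det$ is unramified on $U_{e,V}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a): By the results of Hirschowitz and Laumon, the sequences with $F$ very stable form a nonempty open substack of $\cS$.

(b): Fix $E$ and $F$ with $\Ext^1(E,F)=0$, and view $\varepsilon$ as a linear form on $\Hom(E,F\otimes K_C)$. The map \eqref{eq:ddet} fails to be surjective exactly when $\varepsilon$ vanishes on $\omega\cdot\Hom(E,F)$ for some nonzero $\omega\in H^0(K_C)$. Each $[\omega]\in\PP^{g-1}$ imposes $\delta>g-1$ independent conditions on $\varepsilon$. So \eqref{eq:ddet} is surjective on a nonempty open substack of $\cS$. Thus $\det$ is dominant for general $V$, and it is proper.

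(c): The pairs consisting of a point of $\cS$ and a line $[\xi]\subset\Hom(E,F)$ form a stack of dimension $\dim\Bun_{n,d}+2\delta-1$. Fix $E$, $F$ and $\xi\neq0$. Pairing with $\xi$ is a nonzero map $\sHom(F,E)\to\OO_C$, so it is surjective on $H^1$. Hence $\tr(\varepsilon\circ\xi)=0$ imposes $g$ independent conditions on $\varepsilon$. Since $2\delta-1<g$, the locus where these conditions hold does not dominate $\Bun_{n,d}$.
\end{proof}

By (b) and generic smoothness, $Q^\Lambda_{e,V}$ is nonempty and smooth of dimension $\delta-g$ for general $V$ and $\Lambda$ when $\delta\ge g$.

\section{Families of subsheaves}\label{s:families}

We allow the ambient bundle to vary in this section, because this will be needed in \S\ref{s:generic}.

\subsection{Quotients of the deformation sheaf}

\begin{defn}\label{d:family}
Let $Z$ be a smooth irreducible projective variety and let $\pi\colon C\times Z\to Z$ be the projection. An \emph{admissible family} over $Z$ is an exact sequence
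\[
	0\to\cE\to\cV\to\cF\to0
\]
on $C\times Z$ with the following properties.
\begin{enumerate}
\item $\cV$ is a vector bundle of rank $n$, and $\cF$ is flat over $Z$.
\item On the fibers of $\pi$, the degree of $\cV$ is $d$, and $\cE$ has rank $r$ and degree $-e$.
\item The restriction $\cV_y$ to $\{y\}\times Z$ is trivial for all but finitely many $y\in C$.
\item The restriction of $\cF$ to some fiber of $\pi$ is locally free.
\end{enumerate}
\end{defn}

In such a family $\cE$ is locally free. The sheaf $\cF$ is torsion-free, since it is flat over $Z$ and locally free on the generic fiber. We again write $H=c_1(\cE_y^*)$. Any morphism $Z\to Q_{e,V}$ whose image meets $U_{e,V}$ gives an admissible family, with $\cV$ pulled back from $C$.

Deformations of the pair $\cE\subset\cV$ are governed by the complex
\[
	\cK=\big[\,\sEnd(\cV)\to\sHom(\cE,\cF)\,\big]
\]
in degrees $0$ and $1$. We call $\cT=R^1\pi_*\cK$ the \emph{deformation sheaf}. Its fiber at a point is the space of first-order deformations of the corresponding pair $E\subset V$.

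Both terms of $\cK$ are flat over $Z$. On a fiber of $\pi$, the group $\mathbb{H}^2(\cK)$ is the cokernel of $\Ext^1(V,V)\to\Ext^1(E,F)$, which vanishes because $C$ is a curve. So the formation of $\cT$ commutes with base change. The same holds after twisting $\cK$ by a line bundle from $C$. There is an exact sequence
\begin{equation}\label{eq:long}
	\pi_*\sHom(\cE,\cF)\to\cT\to R^1\pi_*\sEnd(\cV)\to R^1\pi_*\sHom(\cE,\cF)\to0 .
\end{equation}

The next proposition is our substitute for the twisted global generation used by Clemens, Ein and Voisin.

\begin{prop}\label{p:generation}
In an admissible family, let $N$ be a coherent quotient of $\cT$ of rank $m$. Then $c_1(N)+mH$ is pseudoeffective.
\end{prop}

\begin{proof}
Choose $z\in Z$ over which $\cF$ is locally free. On $C\times\{z\}$, the complex $\cK$ is quasi-isomorphic to the vector bundle of endomorphisms that preserve the subbundle. Let $D\subset C$ be a reduced divisor, consisting of points $y$ with $\cV_y$ trivial, whose degree is so large that this bundle twisted by $D$ has no $H^1$. Then $R^1\pi_*\cK(D)$ vanishes near $z$.

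Since $\cF$ is torsion-free, the sequence of complexes
\[
	0\to\cK\to\cK(D)\to\cK(D)|_{D\times Z}\to0
\]
is exact. Its connecting map is a morphism of sheaves on all of $Z$,
\begin{equation}\label{eq:hecke}
	\bigoplus_{y\in D}\fp_y\to\cT,\qquad
	\fp_y=\ker\big(\sEnd(\cV_y)\to\sHom(\cE_y,\cF_y)\big),
\end{equation}
and it is surjective near $z$.

Fix $y\in D$. Write $\cV_y=W\otimes\OO_Z$ for a vector space $W$, and put $L_y=\bigwedge^r\cE_y$, so that $c_1(L_y)=-H$. Contraction gives morphisms
\[
	\textstyle\bigwedge^{r-1}W^*\otimes L_y\to\cE_y,\qquad
	\bigwedge^{r+1}W^*\otimes L_y\to\cE_y^\perp,
\]
where $\cE_y^\perp\subset W^*\otimes\OO_Z$ is the annihilator of $\cE_y$. Both are surjective near $z$, where $\cE_y$ is a subbundle.

The sheaf $\fp_y$ contains $W^*\otimes\cE_y$ and $\cE_y^\perp\otimes W$. These two subsheaves generate it near $z$. Indeed, an endomorphism preserving a subspace is the sum of one with image in the subspace and one that kills the subspace.

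Combining this with \eqref{eq:hecke}, we obtain a generically surjective map to $N$ from a direct sum of line bundles of class $-H$. Some $m$ of these summands map injectively to $N$ with torsion cokernel. The first Chern class of that cokernel is effective and equals $c_1(N)+mH$.
\end{proof}

\subsection{The canonical class}

Let $\eta\in H^2(C)$ be the class of a point. For an admissible family, write the K\"unneth decomposition
\[
	c_1(\cE)=-e\eta+\gamma-H,\qquad\gamma\in H^1(C)\otimes H^1(Z).
\]
Then $\pi_*(\gamma^2)=-2\theta$, where $\theta$ is the pullback of the principal polarization under the determinant map $Z\to\Pic^{-e}(C)$ (\cite{ACGH85}, Chapter VIII). In particular $\theta$ is nef. Put $\mu=-e/r$ and define
\[
	\Theta=-\pi_*\ch_2(\cE)-\mu H,\qquad w=-\pi_*\ch_2(\cV).
\]

\begin{lem}\label{l:theta}
If $\cE$ is semistable on some fiber of $\pi$, then a positive multiple of $\Theta$ is the class of an effective or zero divisor.
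\end{lem}

\begin{proof}
Let $E$ be such a fiber, and choose $P$ with $H^*(P\otimes E)=0$. Then $\mu(P)=g-1-\mu$. By Grothendieck--Riemann--Roch,
\[
	c_1\big(R\pi_*(P\otimes\cE)\big)=\rk(P)\big(\pi_*\ch_2(\cE)+\mu H\big)=-\rk(P)\,\Theta .
\]
The complex $R\pi_*(P\otimes\cE)$ is represented by a map of two vector bundles of equal rank, and this map is generically an isomorphism. Its determinant vanishes on a divisor of class $\rk(P)\,\Theta$.
\end{proof}

For fixed-determinant Quot schemes of trivial bundles in large degree, the canonical divisor was computed in \cite{GS24}. We need the following form of the same kind of calculation.

\begin{prop}\label{p:canonical}
In an admissible family with $c_1(\cV)=d\eta$,
\[
	-c_1\big(R\pi_*\sHom(\cE,\cF)\big)=(s-r)\Theta+2\theta+rw+\Big(r(g-1)-\tfrac{\delta}{r}\Big)H .
\]
\end{prop}

\begin{proof}
We have $c_1(\cF)=(d+e)\eta-\gamma+H$, and therefore
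\[
	\pi_*\big(c_1(\cE)c_1(\cF)\big)=-(d+2e)H+2\theta .
\]
Also $\pi_*\ch_2(\cF)=-\pi_*\ch_2(\cE)-w$. Grothendieck--Riemann--Roch gives
\begin{align*}
	c_1\big(R\pi_*\sHom(\cE,\cF)\big)
	&=\pi_*\big(s\ch_2(\cE)+r\ch_2(\cF)-c_1(\cE)c_1(\cF)\big)-n(g-1)H\\
	&=-(s-r)\Theta-rw-2\theta+\big(d+2e-(s-r)\mu-n(g-1)\big)H .
\end{align*}
Finally, $d+2e-(s-r)\mu=d+ne/r=s(g-1)+\delta/r$.
\end{proof}

\begin{ex}
Take $r=s=1$, $g=2$ and $\delta=1$. The formula gives $K_{Q_{e,V}}=2\theta$. This agrees with adjunction, since the maximal line subbundles form a curve of class $2\theta$ on the Jacobian surface.
\end{ex}

\section{Subvarieties of Quot schemes}\label{s:subvarieties}

\subsection{Deforming a subvariety}

To treat parts (a) and (c) of the Main Theorem together, let $J$ be either $\Pic^{-e}(C)$ or a point, and put $p=\dim J$. In the first case, the map $Q_{e,V}\to J$ is the determinant. Let $M$ be the moduli space of stable bundles of rank $n$ and degree $d$.

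\begin{lem}\label{l:spread}
Let $(V,\Lambda)\in M\times J$ be very general. Let $Z_0$ be a $k$-dimensional subvariety of the fiber of $Q_{e,V}\to J$ over $\Lambda$, and suppose that $Z_0$ meets $U_{e,V}$. Then there is a desingularization $f\colon Z\to Z_0$ whose deformation sheaf $\cT$ has a quotient $N$ with
\[
	\rk N=\delta-p-k,\qquad c_1(N)=K_Z-f^*K_{Q_{e,V}} .
\]
\end{lem}

\begin{proof}
Choose an \'etale map $B\to M$ with dense image such that $B$ carries a corresponding family of very stable bundles. Let $\cQ\to B$ be the relative Quot scheme, which is smooth over $B$ by Lemma \ref{l:smooth}.

The relative Hilbert scheme of $\cQ\to B\times J$ has countably many components. By Noetherian induction, resolution of singularities and generic smoothness, its locus of integral subschemes is a countable union of smooth locally closed subvarieties $S$ with two properties:
\begin{enumerate}
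\item the universal subvariety over $S$ has a simultaneous desingularization $\cZ\to S$;
\item the map $S\to B\times J$ is either smooth or not dominant.
\end{enumerate}
Choose $(V,\Lambda)$ outside the images of all the strata that are not dominant. Then $Z_0$ lies in a stratum that is smooth over $B\times J$. Replacing this stratum by a local slice through $[Z_0]$, we may assume that $S\to B\times J$ is \'etale.

Let $Z$ be the fiber of $\cZ$ over $[Z_0]$, and consider the differential
\[
	T_\cZ|_Z\to f^*T_\cQ .
\]
A vector in its kernel maps to zero in $T_{B\times J}=T_S$, so it is tangent to $Z$. Since $f$ is generically an immersion, the differential is an injective map of sheaves. Let $N$ be its cokernel.

The source is an extension of a trivial bundle of rank $\dim M+p$ by $T_Z$. The target is an extension of a trivial bundle of rank $\dim M$ by $f^*T_{Q_{e,V}}$. This gives the rank and the first Chern class of $N$.

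It remains to identify $f^*T_\cQ$ with $\cT$. The bundle $V$ is simple and $\Ext^1(E,V/E)=0$ for all $E$, so \eqref{eq:long} is a short exact sequence
\[
	0\to f^*T_{Q_{e,V}}\to\cT\to H^1(\sEnd(V))\otimes\OO_Z\to0 .
\]
The Kodaira--Spencer map $f^*T_\cQ\to\cT$ is the identity on the subbundle. It is an isomorphism on the quotient because $B\to M$ is \'etale. Hence it is an isomorphism.
\end{proof}

\subsection{Proof of Main Theorem (a) and (c)}

In both cases $\delta\le r(g-1)$. For (c), this holds because $r^2(g-1)+r\le r(r+1)(g-1)$. So all the subsheaves are semistable by Lemma \ref{l:semistable}.

Take $Z$ and $N$ as in Lemma \ref{l:spread}. The tangent bundle of $Q_{e,V}$ is $R\pi_*\sHom(\cE,\cF)$, and $w=0$ because $\cV$ is pulled back from $C$. Proposition \ref{p:canonical} therefore gives
\begin{multline*}
	K_Z-\Big(r(g-1)-\tfrac{\delta}{r}-(\delta-p-k)\Big)H\\
	=(s-r)\Theta+2\theta+\big(c_1(N)+(\delta-p-k)H\big).
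\end{multline*}
The three terms on the right are pseudoeffective. For the first, use $r\le s$ and Lemma \ref{l:theta}. The second is nef. For the third, use Proposition \ref{p:generation}.

For $p=g$, the coefficient of $H$ on the left is $k+1+(r+1)(g-1-\delta/r)$, which is at least $k+1$. For $p=0$, it is $k+r(g-1)-\delta-\delta/r$, which is positive under the hypothesis of (c) because $k\ge1$. In both cases $H$ is big on $Z$ by Lemma \ref{l:big}, so $K_Z$ is big.

Pseudoeffectivity of these classes does not depend on the choice of desingularization. This completes the proof. \qed

\subsection{Proof of the Main Corollary}

(a): By Main Theorem (a), a subvariety that is not of general type lies in the boundary. Conversely, the boundary of $Q^\Lambda_{e,V}$ is covered by rational curves by Lemma \ref{l:smooth}(c). For general $\Lambda$ it has dimension at most $\delta-s-g$ by Lemma \ref{l:smooth}(b), so it is a proper subset.

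(b): Here $Q=U_{e,V}$ and $H$ is ample, by Lemmas \ref{l:smooth} and \ref{l:big}. Main Theorem (c) shows that all subvarieties are of general type. For $k=1$ it says
\[
	2g(\Gamma)-2\ge\Big(1+r(g-1)-\delta-\tfrac{\delta}{r}\Big)\,H\cdot\Gamma,
\]
and the coefficient is positive. If $g\ge1+2n/r$, then $r^2(g-1)\ge2rn\ge(r+1)n>(r+1)\delta$, so the hypothesis holds.

(c): By Lemma \ref{l:det}(c), the map $\det\colon Q\to\Pic^{-e}(C)$ is unramified, and hence finite. Suppose that its image contains a translate $A$ of a nonzero abelian subvariety. Some reduced irreducible component $Z$ of $\det^{-1}(A)$ maps onto $A$. The map $Z\to A$ is unramified and dominant and $A$ is normal, so it is \'etale. Then $Z$ is an abelian variety, which contradicts (b).

Thus $\det(Q)$ contains no such translate. By the Bloch--Ochiai theorem \cite{Och77}, it contains no nonconstant entire curve. The same then holds for $Q$, so $Q$ is Kobayashi hyperbolic by Brody's theorem \cite{Bro78}. By Faltings' theorem \cite{Fal94}, the variety $\det(Q)$ has finitely many points over any finitely generated field of definition, and hence so does $Q$. \qed

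\section{Rational curves on Quot schemes}\label{s:rational}

\subsection{Proof of Main Theorem (b)}\label{ss:lines}

Let $V$ be general. We fix a maximal subbundle of rank $r-1$ and move a line bundle in the quotient.

By Lemma \ref{l:det}(a), there is a subbundle $E_1\subset V$ of rank $r-1$ such that $W=V/E_1$ is very stable and
\[
	\delta_1:=\chi(E_1,W)=(r-1)d-n\deg E_1-(r-1)(s+1)(g-1)
\]
satisfies $0\le\delta_1<n$. If $r=1$, take $E_1=0$.

Let $A$ be a line bundle of degree $-e-\deg E_1$. For any nonzero map $A\to W$, the preimage in $V$ of its image is a point of $Q_{e,V}$ with determinant $\det E_1\otimes A$. This point lies in $U_{e,V}$ when the map vanishes nowhere. Put
\[
	\chi=\chi(A,W)=d+s\deg E_1+(s+1)e-(s+1)(g-1).
\]
Eliminating $e$ and $\deg E_1$ gives
\begin{equation}\label{eq:chi}
	n\chi=(s+1)\big(\delta-r(g-1)\big)-s\delta_1 .
\end{equation}

Now suppose $\delta\ge r(g-1)+n$. Then $n\chi\ge(s+1)n-s(n-1)>n$, so $\chi\ge2$.

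Apply Lemma \ref{l:smooth} to the line subsheaves of $W$ of degree $\deg A$. Their Quot scheme has dimension $\chi+g-1$, and its boundary has dimension at most $\chi+g-1-s$. Over a general $A$, the fiber of the boundary has dimension at most $\chi-1-s$. The whole fiber is $\PP\Hom(A,W)$, which has dimension at least $\chi-1\ge1$. So for general $A$ there is a pencil of maps $A\to W$ whose general member vanishes nowhere.

This pencil defines a curve $\PP^1\to Q_{e,V}$ that meets $U_{e,V}$. Its universal subsheaf is an extension of $A\boxtimes\OO_{\PP^1}(-1)$ by the pullback of $E_1$, so the curve is a line. It lies in $Q^\Lambda_{e,V}$ for $\Lambda=\det E_1\otimes A$, which is a general line bundle. \qed

\subsection{Rational curves with special determinant}

When the determinant is allowed to be special, rational curves appear earlier. We use Ghione's theorem \cite{Ghi83}: for any bundle $W$ and any degree, some line bundle $A$ of that degree has $\dim\Hom(A,W)\ge2$, provided that $g\ge2(2-\chi(A,W))$.

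\begin{prop}\label{p:sharp}
Suppose $C$ has gonality at least $g/2+1$, as a general curve does, and let $V$ be general. Then some $Q_{e,V}$ with
\[
	\delta<r(g-1)-\frac{n(g-4)}{2(s+1)}+2n
\]
contains a rational curve that meets $U_{e,V}$.
\end{prop}

\begin{proof}
Keep the notation of \S\ref{ss:lines}. Increasing $e$ by one increases $\chi$ by $s+1$, so we can choose $e$ with
\[
	2-\tfrac{g}{2}\le\chi<2-\tfrac{g}{2}+s+1 .
\]
By \eqref{eq:chi}, the corresponding $\delta$ satisfies the stated bound. Ghione's theorem gives a line bundle $A$ with a pencil of maps to $W$.

Suppose that all members of the pencil land in one line subbundle $A(D)\subset W$. Then $D$ moves in a pencil, so $\deg D\ge g/2+1$. Hence
\[
	\chi\big(A(D),W/A(D)\big)=\chi+g-1-(s+1)\deg D<1+\tfrac{g}{2}-(s+1)\tfrac{g}{2}\le0,
\]
which contradicts Lemma \ref{l:smooth}(a) for $W$.

So the saturations of the members of the pencil vary. Their preimages in $V$ give a nonconstant rational map $\PP^1\dashrightarrow U_{e',V}$ for some $e'\le e$.
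\end{proof}

\begin{rmk}
As functions of $g$, the bounds on $\delta$ in Proposition \ref{p:sharp} and in Main Theorem (c) are both linear. Their slopes differ by
\[
	\frac{(r-1)(s-r)}{2(r+1)(s+1)} .
\]
This number is zero when $r=1$ or $r=s$, and it is always less than $\frac12$.
\end{rmk}

\section{Subbundles of the generic bundle}\label{s:generic}

\subsection{Rational sections}

Suppose $\gcd(n,d)=1$, so that $M$ carries a universal bundle. Its restriction to the curve $C_{\CC(M)}$ over the function field of $M$ is the \emph{generic bundle}. A subbundle of the generic bundle is a rational section of the family of Quot schemes over $M$. We test such a section on the Hecke curves of Narasimhan and Ramanan \cite{NR78}.

\begin{thm}\label{t:generic}
The generic bundle has no subbundle of rank $r$, defined over $\CC(M)$, with $(r+1)\delta\le r^2(g-1)$. In particular, if $r(g-1)\ge(r+1)s$, then the Mukai--Sakai bound $\delta\le rs$ fails over $\CC(M)$.
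\end{thm}

\begin{proof}
Suppose that such a subbundle exists. Note that $\delta\le r(g-1)$.

Let $B'$ be a smooth irreducible variety carrying a family of bundles $V'$ of rank $n$ and degree $d+1$ whose Kodaira--Spencer map is everywhere surjective. Fix $x\in C$, and let $B\to B'$ be the $\PP^{n-1}$-bundle of surjections $V'\to\CC_x$. The kernels form a family $\cV$ over $B$. The map $B\to\Bun_{n,d}$ is smooth, as Hecke correspondences are, so the Kodaira--Spencer map of $\cV$ is everywhere surjective as well.

In particular $B$ dominates $M$, and the given subbundle pulls back to the generic point of $B$. Since the relative Quot scheme is proper, it extends to a subsheaf $\cE\subset\cV$ with flat quotient $\cF$ outside a subset of codimension two in $B$. A general line $\Gamma$ in a general fiber of $B\to B'$ avoids this subset. We restrict everything to $C\times\Gamma$, where there is an exact sequence
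\[
	0\to\cV\to V'\boxtimes\OO_\Gamma\to\CC_x\boxtimes\OO_\Gamma(1)\to0 .
\]
Thus the family is admissible, $c_1(\cV)=d\eta$, and $w$ has degree $1$. At a general point of $\Gamma$ the bundle is very stable, so the subbundle is semistable by Lemma \ref{l:semistable}.

Let $\kappa\colon T_B|_\Gamma\to\cT$ be the Kodaira--Spencer map of the pair $\cE\subset\cV$, and let $N$ be its cokernel. The composition of $\kappa$ with $\cT\to R^1\pi_*\sEnd(\cV)$ is surjective. By \eqref{eq:long}, this has two consequences.
\begin{enumerate}
\item $R^1\pi_*\sHom(\cE,\cF)=0$, so $T=\pi_*\sHom(\cE,\cF)$ is a vector bundle of rank $\delta$.
\item The map $T\to N$ is surjective.
\end{enumerate}
At a general point of $\Gamma$, the map $\kappa$ factors through the tangent space of $M$, because the subbundle is pulled back from $M$. So $\kappa$ has rank $\dim M$, while $\cT$ has rank $\dim M+\delta$. Hence $N$ has rank $\delta$, and $T\to N$ is an isomorphism.

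Proposition \ref{p:generation} now gives $\deg T\ge-\delta\deg H$. Proposition \ref{p:canonical} and Lemma \ref{l:theta} give
\[
	\deg T\le-r-\Big(r(g-1)-\tfrac{\delta}{r}\Big)\deg H .
\]
We have $\deg H\ge0$, because $\cE_y$ is a subsheaf of a trivial bundle for general $y$. We also have $r(g-1)-\delta/r\ge\delta$ by hypothesis. Therefore $\deg T\le -r-\delta\deg H$, a contradiction.
\end{proof}

\end{document}
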